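# Non-commutative motives represent entire cyclic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada constructed an endofunctor $\mathcal T^P$ of the category of localizing motives. He showed that morphisms $U(\mathcal B)\to\mathcal T^PU(\mathcal C)$ compute bivariant periodic cyclic cohomology when $U(\mathcal B)$ is compact. We compute these morphisms for all dg categories, over every commutative ring. Over a field the answer is the cohomology of an explicit complex of cyclic cochains with a growth condition. The proof also gives a chain-level formula for Efimov's refined negative cyclic homology of every dg category. In characteristic zero we deduce that Tabuada's original isomorphism holds for all schemes of finite type, provided $HH_*(\mathcal C)$ is bounded above. This fails in every positive characteristic.

## 1. Introduction

### 1.1 Known results

Let $k$ be a commutative ring. Degrees are homological. Let $U$ be the universal localizing invariant of dg categories over $k$, with values in the stable $\infty$-category $\mathrm{Mot}$. Let $\mathcal D$ be the derived category of mixed complexes, $C:\mathrm{Mot}\to\mathcal D$ the mixed complex functor, and $\rho$ its right adjoint. For $N\in\mathcal D$ put
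$$P(N)=\operatorname{colim}_r\rho N[2r],\qquad HP(\mathcal B,N)=\operatorname{colim}_r\operatorname{map}(C(\mathcal B),N[2r]),$$
with colimits along the periodicity map $S$. For $N=C(\mathcal C)$, the motive $P(N)$ is Tabuada's $\mathcal T^PU(\mathcal C)$, and $\pi_{-m}HP(\mathcal B,N)$ is the Jones–Kassel group $HP^m(\mathcal B,\mathcal C)$ [JK]. There is a canonical map
$$c:HP(\mathcal B,N)\longrightarrow\operatorname{map}(U\mathcal B,P(N)).$$

Theorem A of [T] represents bivariant Hochschild and cyclic cohomology unconditionally. Its periodic part says that $c$ is an equivalence **if $U\mathcal B$ is compact**.

This hypothesis is now known to be very restrictive. Efimov [E] proved that $\mathrm{Mot}$ is rigid, so compact motives are dualizable and have perfect Hochschild homology. This excludes every affine variety of positive dimension, and also the dual numbers. Ramzi [R] proved that compact motives do not generate $\mathrm{Mot}$ when $k\otimes\mathbb Q\ne0$.

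Beyond the compact case, the target of $c$ is governed by Efimov's refined negative cyclic homology $HC^{-,\mathrm{ref}}$. For nuclear categories, such as proper ones, Efimov describes it through finitely presented approximations [E, Proposition 12.3]. He computes refined invariants of $\mathbb Q[x]/\mathbb Q$, $\mathbb Q[x^{\pm1}]/\mathbb Q[x]$ and $\mathbb Q/\mathbb Q[x]$. Meyer and Wagner [MW] give a method for certain localizations of smooth proper categories. Konovalov [Ko] proves $\mathbb A^1$-invariance of Efimov's version of periodic cyclic homology in characteristic zero. I know of no earlier chain-level formula valid for arbitrary dg categories.

### 1.2 Entire cochains

A *cell dg category* is freely generated, as a graded category, by a set of objects and a well-ordered set of arrows $g$, where $dg$ involves only earlier arrows. Every dg category is quasi-equivalent to one. A cell dg category $\mathcal B$ is the directed union of its *finite subcomplexes*, the dg subcategories generated by finitely many of the objects and generators.

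Choose inductively integer weights $|g|\ge1$ such that $dg$ is a combination of paths of weight at most $|g|$. The normalized Hochschild complex $C(\mathcal B)$ has a basis of *words* $e=a_0[a_1|\cdots|a_p]$, where the $a_i$ are cyclically composable paths and $a_1,\dots,a_p$ are nonempty. The differentials $b$ and $B$ do not raise the total weight $|e|$.

Let $u$ have degree $-2$, and put
$$\gamma_j=j!\,u^j\in\mathbb Z[u],\qquad j_n(w)=\max(0,\lceil w/n\rceil-1),\qquad j_n(e)=j_n(|e|).$$

**Definition.** A homogeneous $k$-linear map $\varphi:C(\mathcal B)\to N((u))$ is *entire* if, for every finite subcomplex $A$ and every $n$, there is an $r$ with
$$\gamma_{j_n(e)}\,\varphi(e)\in u^{-r}N[[u]]\quad\text{for all words } e \text{ of } A.$$
The entire cochains form a complex $CE(\mathcal B,N)$, with differential $[b+uB,-]$.

The condition does not depend on the weights, because on $A$ weight and length are comparable. If $\mathbb Q\subset k$, it says that on each $A$ the pole order of $\varphi(e)$ grows sublinearly in the length of $e$. If $k$ has positive characteristic, it is empty. By contrast, $HP(\mathcal B,N)$ is computed by the cochains of uniformly bounded pole order.

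For general $k$ we need the tower behind this definition. Let $L_n(\mathcal B)$ be the free $k[u]$-module on symbols $e^{(n)}$ of degree $\deg e-2j_n(e)$, to be thought of as $\gamma_{j_n(e)}e$. If $(b+uB)e=\sum c_{e'}e'$, put
$$de^{(n)}=\sum c_{e'}\,\frac{\gamma_{j_n(e)}}{\gamma_{j_n(e')}}\,e'^{(n)}.$$
The ratios lie in $\mathbb Z[u]$. Similar ratios define maps $L_n\to L_{n+1}\to C(\mathcal B)[u]$. Let $G_n(\mathcal B,N)$ be the complex of $k[u]$-linear maps $L_n(\mathcal B)\to N((u))$ that have bounded pole order on $L_n(A)$ for each finite subcomplex $A$. Then $CE=\lim_nG_n$.

### 1.3 New results

**Theorem 1.** For every commutative ring $k$, cell dg category $\mathcal B$ and mixed complex $N$, there is an equivalence
$$\operatorname{map}(U\mathcal B,P(N))\simeq\operatorname{holim}_nG_n(\mathcal B,N).$$
Under it, $c$ is induced by the maps $L_n\to C(\mathcal B)[u]$. If $k$ contains $\mathbb Q$ or has positive characteristic, the homotopy limit is $CE(\mathcal B,N)$. In particular, over any field and for every dg category $\mathcal C$,
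$$\operatorname{Hom}\big(U(\mathcal B)[-m],\mathcal T^PU(\mathcal C)\big)\cong H^m\,CE(\mathcal B,C(\mathcal C)).$$

The equivalence is natural in $N$ and in dg functors that do not raise weights. Every dg functor between cell dg categories is of this kind for suitable weights on its source.

**Theorem 2.** For every $k$ and every cell dg category $\mathcal B$,
$$HC^{-,\mathrm{ref}}(\mathcal B/k)\simeq\text{“}\operatorname{colim}_{A,n}\text{”}\;L_n(A)^\wedge_u,$$
where $A$ runs over the finite subcomplexes of $\mathcal B$.

Call $N$ *bounded above* if $H_i(N)=0$ for $i\gg0$. Examples are $N=k$ and the mixed complex of a smooth variety.

**Theorem 3.** Suppose $\mathbb Q\subset k$ and $N$ is bounded above. Then $\operatorname{map}(U(-),P(N))$ is truncating: it inverts $A\to H_0A$ for every connective dg algebra $A$.

If $k$ is a field of characteristic zero, then $c$ is an equivalence in each of the following cases.

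1. $\mathcal B=\operatorname{perf}(X)$ with $X$ smooth of finite type, and $N$ is arbitrary.
2. $\mathcal B=\operatorname{perf}(X)$ with $X$ any scheme of finite type, and $N$ is bounded above.
3. $\mathcal B$ is a connective dg algebra whose $H_0$ is finite-dimensional or finitely generated commutative, and $N$ is bounded above.

The next result shows that the change of theory in Theorem 1 and the assumption on the characteristic in Theorem 3 are both necessary.

**Proposition 4.**

(a) If $k\ne0$, no object of $\mathrm{Mot}$ represents $HP^0(-,k)$ on all dg categories.

(b) If $k$ is a field of characteristic $p>0$, then $c$ is not an equivalence for $\mathcal B=k[\varepsilon]/\varepsilon^2$ and $N=k$.

Corollary 6.1 extends Theorem B of [T] to all $K$-groups and all entire cocycles. I do not decide whether the boundedness of $N$ is needed in cases 2 and 3.

**Sources of ideas.** Lemma 3.1 is a form of Efimov's theorem that proper categories are nuclear [E, Proposition 3.14]. The overconvergent rings in the examples of Efimov, Scholze and Meyer–Wagner suggest a growth condition. The finite windows of §4 are modelled on Orlov [O]. The name "entire" is by analogy with Connes [Co]. Linear growth conditions occur in [CMM], and uncompleted periodic complexes in characteristic $p$ occur in [Ka].

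## 2. Conventions

The functor $U$ is symmetric monoidal and preserves filtered colimits. The unit $\mathbf 1=U(k)$ is compact and corepresents nonconnective $K$-theory [CT1, CT2]. If a dg category has a full exceptional collection, possibly infinite, its motive is the sum of one copy of $\mathbf 1$ for each member. So $U$ inverts any functor that matches two such collections.

We use the usual Koszul description of $\mathcal D$. It is the category of dg $k[u]$-modules, localized at the maps that are equivalences after derived reduction modulo $u$. A mixed complex $M$ corresponds to $(M[u],b+uB)$, and $S$ corresponds to $u$.

If $L$ is free as a graded $k[u]$-module and $L/u$ is cofibrant over $k$, filtering by powers of $u$ gives $\operatorname{map}(L,N)=\operatorname{Hom}_{k[u]}(L,N[[u]])$. For a finite cell dg category $A$, the weight filtration of $L_n(A)/u$ has finite free quotients. Hence
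$$G_n(A,N)\simeq\operatorname{colim}_r\operatorname{map}(L_n(A),N[2r]).\tag{2.1}$$

In §§4–5, *graded* refers to an additional weight grading, indicated by a subscript. The *cover* $\widehat{\mathcal E}$ of a graded dg category $\mathcal E$ has objects $(x,i)$ with $i\in\mathbb Z$, and
$$\widehat{\mathcal E}((x,i),(x',j))=\mathcal E(x,x')_{j-i}.$$
Modules over $\widehat{\mathcal E}$ are graded $\mathcal E$-modules.

Let $R=k[t]$, with $t$ of degree $0$ and weight $1$. We write $C^R$ for the mixed complex relative to $R$. The morphism complexes in §§4–5 are built by tensor products and localizations from semi-free complexes and from base changes of complexes of free $\mathbb Z[t]$-modules. They are therefore degreewise flat and K-flat, and their tensor products are derived.

## 3. Approximating towers

Call a sequence $(M_n)$ in $\mathrm{Mot}$, with colimit $M$, *approximating* if for every filtered diagram $(Y_r)$ the map
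$$\lim_n\operatorname{colim}_r\operatorname{map}(M_n,Y_r)\longrightarrow\operatorname{map}(M,\operatorname{colim}_rY_r)$$
is an equivalence. Constant towers with compact value are approximating. The property satisfies two-out-of-three in cofibre sequences of towers.

**Lemma 3.1.** Let $(\Phi_n)$ be a sequence of smooth dg categories whose colimit $\Phi$ has perfect morphism complexes. Then $(U\Phi_n)$ is approximating.

*Proof.* Fix $n$. Let $\operatorname{rep}(\Phi_n,D)$ be the category of bimodules that are perfect over $D$, and put $\Psi=\operatorname{rep}(\Phi_n,k)$. Smoothness gives $\operatorname{rep}(\Phi_n,D)\subset\operatorname{perf}(\Phi_n^{op}\otimes D)$. In particular $\Psi$ consists of perfect modules. So the external product
$$\theta:\operatorname{perf}(\Psi\otimes D)\to\operatorname{rep}(\Phi_n,D)$$
is fully faithful, with thick image.

Let $\iota:\Phi_n\to\Phi$ be the structure functor. The bimodule $\iota_!$ is a retract of $\iota_!\iota^*\iota_!$. The latter is the image of the diagonal bimodule of $\Phi_n$ under an exact functor that sends representable bimodules to bimodules of the form
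$$x\mapsto\Phi(\iota a,\iota x)\otimes\Phi(-,\iota a').$$
These lie in the image of $\theta$, since $\Phi(\iota a,\iota x)$ is perfect. The diagonal is perfect, so $\iota_!\cong\theta(\omega)$ for some $\omega$.

Since $\operatorname{perf}$ commutes with filtered colimits, $\omega$ and this isomorphism are defined over some $\Phi_{n'}$. Thus $U\Phi_n\to U\Phi_{n'}$ factors as
$$U\Phi_n\xrightarrow{1\otimes\omega}U\Phi_n\otimes U\Psi\otimes U\Phi_{n'}\xrightarrow{\mathrm{ev}\otimes1}U\Phi_{n'}.$$
So restriction $[U\Phi_{n'},Y]\to[U\Phi_n,Y]$ factors, naturally in $Y$, through $[\mathbf 1,U\Psi\otimes Y]$. This last functor commutes with filtered colimits. Therefore
$$\operatorname{colim}_r[U\Phi_n,Y_r]\to[U\Phi_n,\operatorname{colim}_rY_r]$$
is a pro-isomorphism in $n$, and likewise for all shifts. The Milnor sequence finishes the proof. ∎

## 4. An approximating tower for a finite cell dg category

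In §§4–5, $A$ is a finite cell dg category with weights, and $A_0\subset A$ is the subcomplex with the same objects and no generators.

Let $\widetilde A=\bigoplus_wF_wA\,t^w$ be the Rees category of the weight filtration. It is a finite cell graded dg category over $R$. The quotient $\operatorname{gr}A=\widetilde A/t$ lives in weights $\ge0$, equals $A_0$ in weight $0$, and is a finite free complex in each weight. For a graded dg $R$-category $\mathcal E$ put $\mathcal E_A=\mathcal E\otimes_R\widetilde A$.

### 4.1 Matrix factorizations

Let $n\ge2$, and let $y$ have degree $-2$ and weight $-n$. For $1\le a\le n$ let $\Xi_a=R[y]\oplus R[y]\xi$, with $\xi$ of degree $1$ and weight $a$. Write $\xi$ also for exterior multiplication by $\xi$, and put $\eta=\partial/\partial\xi$. The operator
$$\delta=t^a\eta+t^{n-a}y\xi$$
makes $\Xi_a$ a graded matrix factorization of $t^ny$. Define the graded dg $R$-algebra
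$$E_n=\operatorname{End}_{R[y]}(\Xi_1),\qquad d=[\delta,-].$$
We need three facts.

**(F1)** *As complexes of graded $R[y]$-modules, $E_n\simeq k[y]\oplus k[y]\eta'$ with $\eta'$ of weight $-1$, and $\operatorname{End}(\Xi_n)\simeq R/t^n$.*

In $E_n$ we have $d\xi=t$, and $\eta'=\eta-t^{n-2}y\xi$ is closed. The basis $1,\xi,\eta',\xi\eta'$ splits $E_n$ into two Koszul complexes on $t$. The complex $\operatorname{End}(\Xi_n)$ is the Koszul complex on $(t^n,y)$.

**(F2)** *$\Xi_n$ is an iterated extension of $n$ consecutive weight shifts of $\Xi_1$, each used once.*

Consider $\Xi_{a+1}\to\Xi_a$ given by $1\mapsto1$ and $\xi\mapsto t\xi$. After cancelling the identity component, its cone is the suspension of $\Xi_1$ shifted in weight by $a$.

**(F3)** *Up to shifts, the cone of $y$ on $\Xi_1$ is isomorphic to the cone of $t$ on $\Xi_n$.*

Both are the exterior algebra over $R[y]$ on two odd variables $\xi,\zeta$. Put $\kappa=t\partial_\xi+y\partial_\zeta$. Their operators are $\kappa+t^{n-1}y\xi$ and $\kappa+t^n\zeta$. These are conjugate under multiplication by $1+t^{n-1}\xi\zeta$.

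### 4.2 The tower

The substitution $y\mapsto ty$ defines dg algebra maps $E_n\to E_{n+1}$. Setting $y=0$ gives compatible maps to $E_\infty=\operatorname{End}_R(\mathrm{Kos})$, where $\mathrm{Kos}$ is the Koszul complex on $t$. On the kernel of $\operatorname{colim}E_n\to E_\infty$, the element $t=d\xi$ acts both invertibly and null-homotopically. So this map is a quasi-isomorphism.

Let $\mathcal G$ be the graded dg $R$-category whose two objects are the complexes $R$ and $\mathrm{Kos}$. It contains $E_\infty$ and is Morita equivalent to $R$. Define
$$M_n(A)=\operatorname{cofib}\big(U\widehat{E_{n,A}}\to U\widehat{\mathcal G_A}\big).$$

Inverting a central element is the quotient by the cones of that element on the generators (Thomason–Neeman localization). Inverting $t$ makes $E_n$ acyclic and makes $\widehat{\mathcal G_A}$ Morita equivalent to $A$. This gives compatible maps $M_n(A)\to UA$. The category $\widehat{E_{\infty,A}}$ consists of the cones of $t$, so
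$$\operatorname{colim}_nM_n(A)\simeq UA.$$

Let $\Phi_n(A)\subset\widehat{E_{n,A}}$ be the full subcategory on the objects $(x,i)$ with $1\le i\le n-1$. These subcategories form a sequence. Put $E'=E_n[y^{-1}]$.

**Lemma 4.1.**

(a) $\Phi_n(A)\to\widehat{E'_A}$ is a Morita equivalence.

(b) $\Phi_n(A)$ is smooth.

(c) The following map is an equivalence:
$$\operatorname{cofib}\big(U\Phi_n(A_0)\to U\Phi_n(A)\big)\to\operatorname{cofib}\big(U\widehat{E_{n,A_0}}\to U\widehat{E_{n,A}}\big).$$

*Proof.* (a) By (F1), $E_{n,A}\simeq\operatorname{gr}A[y]\oplus\operatorname{gr}A[y]\eta'$. So inverting $y$ changes homology only in weights $\ge n-1$. Morphisms in $\Phi_n(A)$ have weight at most $n-2$, so the functor is fully faithful.

After inverting $y$, the weight shift by $n$ is a shift in degree, and $\Xi_n$ is contractible. By (F2), any $n-1$ consecutive weight shifts of $\Xi_1$ then generate all of them.

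(b) By (F1), $\Phi_n(k)$ is a finite exceptional collection with perfect morphism complexes, hence smooth. By (a), $\widehat{E'}$ is smooth. So the twists of its diagonal bimodule by weight shifts are perfect.

The standard resolution builds the diagonal bimodule of $\widetilde A$ from finitely many shifts of bimodules $\widetilde A(x',-)\otimes_R\widetilde A(-,x)$, one for each object and one for each generator. Tensoring with $E'$ builds the diagonal of $E'_A$ from finitely many shifts of
$$E'_A(x',-)\otimes_{E'}E'\otimes_{E'}E'_A(-,x).$$
On covers, each of these is induced from a twisted diagonal bimodule of $\widehat{E'}$, so it is perfect. Hence $\widehat{E'_A}$ is smooth. Now use (a).

(c) Let $\mathcal N(A)$ be the kernel of the localization $\operatorname{perf}\widehat{E_{n,A}}\to\operatorname{perf}\widehat{E'_A}$. It is generated by the cones of $y$. By (F2), (F3) and the contractibility of $\Xi_n[y^{-1}]$, it is also generated by the weight shifts of the objects $\Xi_n\otimes x$.

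By (F1), the morphism complexes between these objects are the weight components of $\widetilde A/t^n$. They vanish in negative weight and equal $A_0$ in weight $0$. So these objects form a full exceptional collection, and $U\mathcal N(A_0)\simeq U\mathcal N(A)$. By (a), $U\widehat{E_{n,A}}\simeq U\mathcal N(A)\oplus U\Phi_n(A)$, naturally in $A$. This proves (c). ∎

**Proposition 4.2.** The tower $M_n(A)$ is approximating.

*Proof.* By (F1), the objects of $\widehat{E_{n,A_0}}$ form an exceptional collection, and the transition functors match these collections. So $M_n(A_0)$ is constant, with compact value $UA_0$.

The covers of $\widetilde{A_0}$ and $\widetilde A$ are also matching exceptional collections, so $U\widehat{\mathcal G_{A_0}}\simeq U\widehat{\mathcal G_A}$. Lemma 4.1(c) now identifies the tower $\operatorname{cofib}(M_n(A_0)\to M_n(A))$ with
$$\operatorname{cofib}\big(U\Phi_n(A_0)\to U\Phi_n(A)\big)[1].$$
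The morphism complexes of $\operatorname{colim}_n\Phi_n(A)$ are equivalent to weight components of $E_{\infty,A}\simeq\operatorname{gr}A\oplus(\operatorname{gr}A)\eta$, so they are perfect. The same holds for $A_0$. Apply Lemmas 4.1(b) and 3.1, and two-out-of-three. ∎

## 5. The mixed complex of the tower

The first lemma compares the mixed complex of a cover with the relative mixed complex.

**Lemma 5.1.** Let $\mathcal E$ be a graded dg $R$-category with degreewise flat and K-flat morphism complexes. The following square of mixed complexes, whose horizontal maps forget the integer labels, is homotopy cartesian:
$$\begin{array}{ccc}C(\widehat{\mathcal E})&\to&C^R(\mathcal E)_0\\ \downarrow&&\downarrow\\ C(\widehat{\mathcal E/t})&\to&C(\mathcal E/t)_0.\end{array}$$

*Proof.* It suffices to check this on Hochschild complexes. The square makes sense with coefficients in a graded $\mathcal E^{op}\otimes_R\mathcal E$-module $M$, using $M/t$ in the bottom row. All four corners commute with sums and cones. Resolving the diagonal, we may assume $M=J\otimes_RJ'$, where $J$ and $J'$ are weight shifts of representable left and right modules.

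Put $Y=J'\otimes_{\mathcal E}J$. This is a weight shift of a morphism complex of $\mathcal E$. For a sum of representable bimodules, the Hochschild complex maps quasi-isomorphically to the coinvariants. So the right-hand corners are $Y_0$ and $(Y/t)_0$.

The cover of $J\otimes_kJ'$ is a sum of representable bimodules indexed by $\mathbb Z$. Its coinvariants are $Y_0[z^{\pm1}]$, where $z$ records the summand. In the same way, the lower left corner is $(Y/t)_0[z^{\pm1}]$.

The module $M$ is the cokernel of the injective map $t\otimes1-1\otimes t$ on $J\otimes_kJ'$. The two terms land in adjacent summands. So the upper left corner is the cokernel of the injective map
$$t(1-z):Y_{-1}[z^{\pm1}]\to Y_0[z^{\pm1}].$$
Passing to coinvariants therefore identifies our square with the weight zero part of $Y\otimes_R-$ applied to
$$\begin{array}{ccc}R[z^{\pm1}]/(t(1-z))&\to&R\\ \downarrow&&\downarrow\\ k[z^{\pm1}]&\to&k.\end{array}$$
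This is a pullback of surjections, and $Y$ is flat. ∎

The next lemma is a computation that does not involve $A$. Take $k=\mathbb Z$ and put
$$V_n=\operatorname{cone}\big(C^R(E_n)\to C^R(\mathcal G)\big),\qquad W_n=\bigoplus_{w\in\mathbb Z}\gamma_{j_n(w)}\mathbb Z[u]\,t^{-w}\subset\mathbb Z[u][t^{\pm1}].$$
We view both as diagrams $\cdots\to X(w+1)\xrightarrow{t}X(w)\to\cdots$ in $\mathcal D$, where $X(w)$ is the part of weight $-w$. Morita invariance gives $C^R(\mathcal G)\simeq R$, and hence $V_n[t^{-1}]\simeq\mathbb Z[t^{\pm1}]$.

**Lemma 5.2.** The towers $(V_n)$ and $(W_n)$ are equivalent over $\mathbb Z[t^{\pm1}]$.

*Proof.* **Step 1: $t^n$ kills the Hochschild homology of $E_n$ over $R$.** The entrywise derivation $\partial_y$ of $E_n$ satisfies $[\partial_y,d]=\operatorname{ad}(t^{n-1}\xi)$, and $d(t^{n-1}\xi)=t^n$. So, with the appropriate sign, the Hochschild cochain $\partial_y\pm t^{n-1}\xi$ has coboundary $\pm t^n$. Now use the cap product.

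**Step 2: the individual terms.** The algebra $E_n/t$ is a matrix algebra over $\mathbb Z[y]$ with zero differential. So $V_n/t$ is the suspension of the reduced mixed complex of $\mathbb Z[y]$. It is concentrated in the weights $-mn$ with $m\ge1$.

Call the component of weight $-mn$ $T_m$. Its homology is $\mathbb Z$ in each of the degrees $1-2m$ and $2-2m$, generated by $y^m$ and $y^{m-1}dy$. The operator $B$ acts between them as $\pm m$.

It follows that $t:V_n(w+1)\to V_n(w)$ is an equivalence unless $w$ is a positive multiple of $n$. Thus $V_n(w)$ depends only on $m=j_n(w)$; call it $V^m$. Inverting $t$ gives $V^0\simeq\mathbb Z$, and there are cofibre sequences
$$V^m\to V^{m-1}\to T_m\qquad(m\ge1).$$
The first map can be realized as $t^n$ between negative weights, where $C^R(\mathcal G)$ is acyclic. By Step 1 it is zero on homology. So we have exact sequences
$$0\to H_i(V^{m-1})\to H_i(T_m)\to H_{i-1}(V^m)\to0.$$
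The sequence for $m$ places $H_*(V^m)$ in degrees $-2m$ and $1-2m$. The sequence for $m+1$ places it in degrees $-1-2m$ and $-2m$. So it lies in degree $-2m$, where it is $\mathbb Z$. Hence $V^m\simeq\mathbb Z[-2m]$ in $\mathcal D$.

The map $V^m\to V^{m-1}$ is then $\lambda u$ for an integer $\lambda$, and $B$ acts as $\pm\lambda$ on the homology of its cone. So $\lambda=\pm m$, and $V^m\to V^0$ is $\pm\gamma_m$.

**Step 3: the diagrams.** Let $X$ and $Y$ be $\mathbb Z$-indexed diagrams of even shifts of $\mathbb Z$. Then $\operatorname{map}(X,Y)$ is the fibre of
$$\prod_w\operatorname{map}(X(w),Y(w))\to\prod_w\operatorname{map}(X(w+1),Y(w)).$$
Both products have homotopy only in even degrees. So homotopy classes of maps $X\to Y$ correspond bijectively to graded $\mathbb Z[t,u]$-linear maps on negative cyclic homology.

By Step 2, the negative cyclic homology of $V_n$ maps isomorphically onto $W_n\subset\mathbb Z[u][t^{\pm1}]$, compatibly with $n$. We get a homotopy commutative ladder of equivalences $V_n\simeq W_n$, and hence an equivalence of sequences. Both sequences have colimit $\mathbb Z[t^{\pm1}]$. The induced automorphism of it is the identity on negative cyclic homology, so it is homotopic to the identity. ∎

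We return to an arbitrary ring $k$.

**Proposition 5.3.** There is a map of towers $C(M_n(A))\to L_n(A)$ over $C(A)$, natural in $A$, whose fibres have null transition maps.

*Proof.* Forgetting the integer labels gives a map
$$C(M_n(A))\to L'_n:=\operatorname{cone}\big(C^R(E_{n,A})_0\to C^R(\mathcal G_A)_0\big).$$
After inverting $t$ in the categories, this map becomes the identity of $C(A)$. So it is a map over $C(A)$.

The shuffle and cyclic shuffle maps give a natural Künneth equivalence of mixed complexes [L, §4.3]. The categories $E_n$ and $\mathcal G$ are defined over $\mathbb Z[t]$, so Lemma 5.2 gives
$$L'_n\simeq\big(W_n\otimes_{\mathbb Z[t,u]}C^R(\widetilde A)[u]\big)_0.$$
The complex $C^R(\widetilde A)$ is semi-free over $R$ on the words $e$, placed in weight $|e|$. So the right side is the derived tensor product, and it is exactly $L_n(A)$.

For a graded dg category $\mathcal F$ over $k$, put $\Delta(\mathcal F)=\operatorname{fib}(C(\widehat{\mathcal F})\to C(\mathcal F)_0)$. By Lemma 5.1, the fibre of $C(M_n(A))\to L'_n$ is
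$$\operatorname{cofib}\big(\Delta(E_{n,A}/t)\to\Delta(\mathcal G_A/t)\big).$$
Modulo $t$ the differentials of the $E_n$ vanish, and the transition map sends $y$ to $0$. So it factors, over $\mathcal G/t$, as
$$E_n/t\to E_\infty/t\to E_{n+1}/t.$$
The functor $E_\infty/t\to\mathcal G/t$ is a graded Morita equivalence, because $k$ is a retract of $\mathrm{Kos}/t$. So the transition maps of the fibres factor through zero. ∎

All these constructions are functorial for dg functors that do not raise weights. The only choice, the equivalence in Lemma 5.2, is independent of $A$.

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* For finite $A$, Proposition 4.2, adjunction, Proposition 5.3 and (2.1) give
$$\begin{aligned}\operatorname{map}(UA,P(N))&\simeq\operatorname{holim}_n\operatorname{colim}_r\operatorname{map}(C(M_n(A)),N[2r])\\&\simeq\operatorname{holim}_nG_n(A,N).\end{aligned}$$
This equivalence is natural in $A$. It identifies $c$ as stated, because Proposition 5.3 holds over $C(A)$.

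In general $U\mathcal B=\operatorname{colim}_AUA$, over the finite subcomplexes. Each word lies in a smallest finite subcomplex $A'$. Grouping words accordingly gives a finite product of graded modules
$$G_n(A,N)=\prod_{A'\subset A}G_n^{A'}.$$
So the matching maps $G_n(A,N)\to\lim_{A'\subsetneq A}G_n(A',N)$ are surjective. The diagram is therefore Reedy fibrant, and its homotopy limit is its limit $G_n(\mathcal B,N)$. This proves the first assertion.

The same argument applies to $CE$. It remains to show that $\lim^1_nG_n(A,N)=0$ in each degree, for finite $A$. Note that $A$ has finitely many words of each weight, and that $j_{n-1}(w)-j_n(w)\to\infty$ as $w\to\infty$.

*Suppose $\mathbb Q\subset k$.* Identify $G_n$ with the cochains $\varphi$ whose pole order at $e$ is at most $j_n(e)+r$ for some $r$. Given $g_n\in G_n$ for $n\ge2$, write $g_n=f_n+h_n$ so that:

- $f_n$ has finite support;
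- $h_n$ vanishes on words of weight less than $n$, and has pole order at most $j_{n-1}(e)$ at each $e$.

Then $x_n=\sum_{m\ge n}h_m-\sum_{m<n}f_m$ is a finite sum on each word. It lies in $G_n$ and satisfies $x_n-x_{n+1}=g_n$. So $\lim^1=0$.

*Suppose a positive integer vanishes in $k$.* Then $j_n(e)!/j_{n+1}(e)!$ vanishes in $k$ for all but finitely many $e$. For $m>n$, the image of $G_m\to G_n$ is the sum, over these finitely many $e$, of the modules $(j_n(e)!/j_m(e)!)\,N((u))$. This is independent of $m$ for large $m$. So the Mittag-Leffler condition holds. ∎

*Proof of Theorem 2.* By rigidity, the colimit functor $\operatorname{Ind}(\mathrm{Mot})\to\mathrm{Mot}$ has a left adjoint $\hat{\mathcal Y}$. The refined theory, viewed in $\operatorname{Ind}(\mathcal D)$, is $\operatorname{Ind}(C)\circ\hat{\mathcal Y}$; see [E, §12] and [MW, §1.1]. Proposition 4.2 says exactly that $\hat{\mathcal Y}(UA)$ is the ind-object $(M_n(A))$. By Proposition 5.3, its image under $C$ is the ind-object $(L_n(A))$. Now pass to the colimit over $A$. ∎

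**Corollary 6.1.** Let $x\in K_i(\mathcal B)$. There are $A$, $n$ and a cycle $\operatorname{ch}(x)=\sum c_ee^{(n)}\in L_n(A)^\wedge_u$ lifting the Chern character $C(x)\in HC_i^-(\mathcal B)$, with the following property. For every entire cocycle $\varphi$, the composite of $x$ and $\varphi$ in $\mathrm{Mot}$ is the class of the convergent sum
$$\sum_ec_e\,\gamma_{j_n(e)}\varphi(e)\in N((u)).$$

*Proof.* Since $\mathbf 1$ is compact, $x$ lifts to a map $\mathbf 1[i]\to M_n(A)$. Let $\operatorname{ch}(x)$ represent $k[i]\to C(M_n(A))\to L_n(A)$. By the proof of Theorem 1, the restriction of $\varphi$ to $M_n(A)$ comes from the adjoint of $C(M_n(A))\to L_n(A)\xrightarrow{\varphi}N[m+2r]$, where $m$ is the cohomological degree of $\varphi$ and $r$ is large. Compose the two maps. ∎

## 7. Proof of Theorem 3

Assume $\mathbb Q\subset k$. We use the Rinehart–Goodwillie homotopy formula ([G], [L, §4.1]). For a closed derivation $D$ of degree $0$, there are operators $e_D,E_D$ on normalized chains with
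$$[b+uB,\ e_D+uE_D]=uL_D,$$
where $L_D$ is the action of $D$ on chains. These operators apply $D$ to one entry and multiply or cyclically permute entries, possibly inserting a unit. For the Euler derivation of a grading, the formula shows that $S$ is null on every component of nonzero weight.

The following lemma is Goodwillie's argument, with the bound made explicit.

**Lemma 7.1.** Let $R'$ be $k$ or $k[t]$. Let $A\to A'$ be a map of connective dg $R'$-algebras that is an isomorphism on $H_0$, and let $Q$ be the cofibre of $C^{R'}(A)\to C^{R'}(A')$. If $N\in\mathcal D$ has homology in degrees $\le0$, then $S^{2d}$ annihilates $[Q,N[d]]$ for all $d\ge0$.

*Proof.* Filter both algebras by their truncations $\tau_{\ge p}$, and form derived mixed complexes in filtered $R'$-modules. This gives a decreasing filtration of $Q=F^0Q$ in which $F^pQ$ is $p$-connective.

The quotient $\operatorname{gr}^pQ$ is the cofibre of a map between the weight $p$ parts of the mixed complexes of two graded algebras. It is zero for $p=0$, by the hypothesis on $H_0$. For $p>0$ it is killed by $S^2$, by the homotopy formula. Every map $Q\to N[d]$ factors through $Q/F^{d+1}Q$, on which $S^{2d}$ is null. ∎

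**The truncating property.** After a shift, assume that $N$ has homology in degrees $\le0$.

First let $A\subset A'$ be finite cell dg algebras with generators in degrees $\ge0$, and with the same generators in degrees $0$ and $1$. Lemma 7.1 applies to $\widetilde A\to\widetilde A'$. Its conclusion then holds for each summand $Q_w$ of
$$Q=C^R(\widetilde A')/C^R(\widetilde A)=\bigoplus_wQ_w.$$
Since $Q$ is degreewise free over $R$, there are exact sequences, compatible with $n$,
$$0\to\bigoplus_wW_n(w+1)\otimes Q_w\xrightarrow{t\otimes1-1\otimes t}\bigoplus_wW_n(w)\otimes Q_w\to L_n(A')/L_n(A)\to0.$$
Each of the first two terms has the form $\bigoplus_wQ_w[-2j_n]$, where $j_n$ stands for $j_n(w+1)$ or $j_n(w)$. The transition from $n$ to $5n$ is, on each summand, an integer multiple of $S^{j_n-j_{5n}}$. Also $j_n\ge5j_{5n}$.

Take a class in $\operatorname{colim}_r\prod_w[Q_w[-2j_{5n}],N[m+2r]]$, represented at a stage with $d=m+2r\ge0$. By Lemma 7.1 its $w$-component is killed by $S^{2d+4j_{5n}}$. Since $j_n-j_{5n}\ge4j_{5n}$, the restriction of that component to level $n$ is killed by $S^{2d}$. This exponent is independent of $w$, so the restricted class is zero.

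Thus both towers of cohomology groups are pro-zero. By Theorem 1, the functor $\operatorname{map}(U(-),P(N))$ inverts $A\to A'$.

Now take any connective dg algebra, with a cell model $\mathcal B$ generated in degrees $\ge0$. Attach generators of degrees $\ge2$ to obtain a model $\mathcal B'$ of $H_0\mathcal B$. The map $\mathcal B\to\mathcal B'$ is the filtered colimit of the inclusions $A'\cap\mathcal B\subset A'$, over finite subcomplexes $A'\subset\mathcal B'$. These have just been treated, so the functor is truncating. By Lemma 7.1, so is $HP(-,N)$.

**Homotopy invariance.** Here $N$ is arbitrary. Choose a cell model $\mathcal B'$ of $\mathcal B\otimes k[x]$ whose generators are homogeneous of nonnegative $x$-degree. Its part of $x$-degree zero is a cell model of $\mathcal B$.

The homotopy operators of the Euler derivation do not raise weights and preserve finite subcomplexes. So they act on $G_n(\mathcal B',N)$ and on the cochains of bounded pole order. Since $u$ and all positive integers are invertible there, they contract the parts of positive $x$-degree. Hence the source and target of $c$ both invert $\mathcal B\to\mathcal B\otimes k[x]$.

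**Cases 1–3.** Let $k$ be a field of characteristic zero and put $F(\mathcal B)=\operatorname{cofib}(c)$. This is an $\mathbb A^1$-invariant localizing invariant with values in the opposite of the category of spectra. It vanishes on smooth proper dg categories, whose motives are compact [CT2].

Tabuada and Van den Bergh [TV, Theorem 2.1(i)] prove that, in characteristic zero, the value of any $\mathbb A^1$-invariant localizing invariant on a smooth scheme lies in the triangulated subcategory generated by its values on smooth projective schemes. This gives case 1.

If $N$ is bounded above, then $F$ is truncating. Land and Tamme [LT, §3 and Appendix A] prove that truncating invariants of $k$-linear categories are invariant under nilpotent extensions of rings and satisfy cdh descent. They do not require compatibility with filtered colimits.

For case 2, argue by induction on $\dim X$. By Zariski descent and nil-invariance we may assume that $X$ is affine and reduced. A resolution of singularities gives an abstract blow-up square whose other three corners are smooth or of smaller dimension. So $F(X)=0$.

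For case 3, replace $\mathcal B$ by $H_0\mathcal B$. The commutative case is case 2. A finite-dimensional algebra is a nilpotent extension of a separable algebra, which is smooth and proper. ∎

## 8. Proof of Proposition 4

(a) For $j\ge0$ choose $\mathcal B_j$ with $U\mathcal B_j\simeq\mathbf 1[2j]$, using the suspension construction recalled in [T, §5]. Let $\mathcal B=\coprod_j\mathcal B_j$, so that $U\mathcal B=\bigoplus_jU\mathcal B_j$. A representable functor takes this sum to a product.

But $[k[2j],k[2r]]$ is $k$ for $j\le r$ and $0$ otherwise. So the restriction map
$$HP^0(\mathcal B,k)\to\prod_jHP^0(\mathcal B_j,k)$$
is the inclusion $\bigoplus_jk\subset\prod_jk$, which is not surjective.

(b) Use the standard cell model $k\langle x_1,x_2,\dots\rangle$ of $k[\varepsilon]/\varepsilon^2$, in which $x_i$ has degree $i-1$ and $\varepsilon$-degree $i$. Its mixed complex is the sum of its components $C^w$ of $\varepsilon$-degree $w$, and each is finite-dimensional. In characteristic $p$ every cochain is entire, so Theorem 1 gives
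$$[U\mathcal B,P(k)]=\prod_w\operatorname{colim}_r[C^w,k[2r]].$$

For $w\ge1$, the complex $C^w$ is equivalent to the mixed complex with basis $\varepsilon[\varepsilon|\cdots|\varepsilon]$ and $1[\varepsilon|\cdots|\varepsilon]$, in degrees $w-1$ and $w$. For $w$ odd we have $b=0$ and $B=w$. For $w$ even we have $b=2$ and $B=0$. In characteristic $p$ both operators vanish for infinitely many $w$, so infinitely many factors of the product are nonzero.

On the other hand, $[C^w,k[2r]]=0$ for $w>2r+1$. So every class in the image of $c$ has only finitely many nonzero components, and $c$ is not surjective on $\pi_0$. ∎
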